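\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Haagerup's Property and Amenable Inclusions]
{Haagerup's Approximation Property and Amenable Inclusions: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannon and Fang proved that Haagerup's approximation property passes from
$\N$ to $\M$ whenever $\N\subseteq\M$ is an amenable inclusion of finite von
Neumann algebras. We give a short proof in which the approximating maps on
$\M$ are obtained from those on $\N$ by one explicit formula. It uses no
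correspondences, and the maps are subtracial as they stand. We also give an
independent short proof of their theorem that subtraciality can be omitted
from the definition of the relative Haagerup property.
\end{abstract}

\maketitle

\section{Introduction}

The Haagerup property of a discrete group asks that the constant function $1$
be a pointwise limit of positive definite functions vanishing at infinity.
Free groups have it \cite{Haa1}, and a group inherits it from any co-F\o lner
subgroup \cite{CCJJV}. The latter fact has a short explanation: one induces a
positive definite function from the subgroup, weighting the cosets by an
almost invariant unit vector.

Choda \cite{Cho} showed that the Haagerup property of a group is equivalent to
an approximation property of its von Neumann algebra, in which positive
definite functions become subtracial completely positive maps that are compact
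on $L^2$. Popa \cite{Po2} raised two questions about this property. Does it
pass from $\N$ to $\M$ when $\N\subseteq\M$ is an amenable inclusion? Can
subtraciality be dropped from its definition? The first had been settled for
group algebras by Anantharaman-Delaroche \cite{AD}, and for inclusions with
finite basic construction by Jolissaint \cite{Jol}.

Bannon and Fang \cite{BF} answered both questions affirmatively, deducing the
first answer from the second. They remove the subtracial condition, combine
this with a lemma of Anantharaman-Delaroche and Havet \cite{ADH} to
characterize the property by ${\rm C_0}$-correspondences, and then induce
correspondences from $\N$ to $\M$. The bimodule approach of Okayasu, Ozawa and
Tomatsu \cite{OOT} rests on that characterization. The inclusion theorem also
follows from the results of Okayasu and Tomatsu \cite{OT} on commutants and
norm one projections, which belong to a theory for arbitrary von Neumann
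algebras built on modular theory. Closest to our argument is that of Zhou and
Fang \cite{ZF}, who reprove the theorem when $\N$ is a ${\rm II}_1$ factor.
Starting from a theorem of Mingo \cite{Min}, they factor the identity of $\M$
approximately through matrix algebras over $\N$. Following Haagerup
\cite{Haa2}, they then put a density into scalar diagonal form and correct the
maps until they preserve the traces.

In this paper we show that the formula used for groups works for every
amenable inclusion. Let $E$ be the trace-preserving expectation onto $\N$.
Given a completely positive map $\varphi$ on $\N$, put
\begin{equation}\label{eq:formula}
\theta_\varphi(x)=\sum_{i,j=1}^n\lambda_i\lambda_j\,
m_i\,\varphi\big(E(m_i^*xm_j)\big)\,m_j^*,\qquad x\in\M.
\end{equation}
Here the $m_i\in\M$ play the part of coset representatives and the scalars
$\lambda_i>0$ that of the weights. Sums of this general shape already occur in
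\cite{Min,ADH,BF}. The point is the choice of coefficients: if the $m_i$ are
orthonormal over $\N$ and $\sum_i\lambda_i^2m_im_i^*\le1$, then
$\theta_\varphi$ is subtracial for \emph{every} subtracial $\varphi$. Thus
nothing has to be corrected afterwards, and neither the removal of
subtraciality nor ${\rm C_0}$-correspondences are needed. The coefficients
come from diagonalizing one almost central vector. That vector is produced by
Connes's use of Day's trick and the Powers--St\o rmer inequality \cite{Con}
(see \cite{Po1,OP} for the relative case), followed by a cut-off of the kind
in \cite[Lemma 1.1.1]{Po2}.

For Popa's second question we replace the convexity argument and the
successive corrections of \cite{BF} by composition with the Petz dual
\cite{AC,Pet}. The estimate we need is a Cauchy--Schwarz inequality, modelled
on the theorem of Barnum and Knill \cite{BK} that this dual is a nearly
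optimal recovery map. The remaining sections are listed below; the last two
are independent of each other.
\begin{equation*}
\begin{tabular}{l}
2. Preliminaries \\
3. Amenable inclusions and Haagerup's approximation property \\
4. Removing the subtracial condition
\end{tabular}
\end{equation*}

\section{Preliminaries}

Throughout, $\M$ is a finite von Neumann algebra with a faithful normal
tracial state $\tau$, and $\N\subseteq\M$ is a unital von Neumann subalgebra.
Neither is assumed to be separable or a factor. We regard $L^1(\M)$ and
$L^2(\M)$ as spaces of affiliated operators, write
$\langle x,y\rangle=\tau(y^*x)$, and let $\Omega\in L^2(\M)$ be the trace
vector. If $x\in\M$ is a contraction and $u\in\M$ is a unitary, then
\begin{equation}\label{eq:close}
\|x-u\|_2^2\le 2-2\operatorname{Re}\langle x,u\rangle .
\end{equation}

\subsection{Haagerup's approximation property}\label{ss:hap}
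A normal completely positive map $\varphi$ on $\M$ is \emph{subtracial} if
$\tau\circ\varphi\le\tau$. We write $T_\varphi$ for its bounded extension to
$L^2(\M)$, when there is one. The algebra $\M$ has \emph{Haagerup's
approximation property} if there are subtracial normal completely positive
maps $\varphi_\alpha$, with $T_{\varphi_\alpha}$ compact, such that
$\|\varphi_\alpha(x)-x\|_2\to0$ for all $x\in\M$. Since the unitaries span
$\M$, it suffices to approximate the identity on each finite set of unitaries.

The choice of trace is immaterial \cite{Jol}. Indeed, any other faithful
normal tracial state is $\tau'=\tau(w\,\cdot)$ with $w$ positive, nonsingular
and affiliated with the center. Let $z=1_{[1/r,r]}(w)$. The maps
$x\mapsto zw^{-1}\varphi_\alpha(zwx)$ are $\tau'$-subtracial. As the two
$2$-norms are equivalent on $z\M$, these maps are compact on $L^2(\M,\tau')$
and converge pointwise to $x\mapsto zx$. Now let $r\to\infty$.

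\subsection{The basic construction}
Let $E:\M\to\N$ be the $\tau$-preserving conditional expectation, let $e=T_E$,
and let $J$ be the canonical conjugation of $L^2(\M)$. The basic construction
$\B=\langle\M,e\rangle=J\N'J$ has a faithful normal semifinite trace with
$\Tr(xey)=\tau(xy)$ for $x,y\in\M$. The projection $e$ has central support $1$
in $\B$, and satisfies $exe=E(x)e$ and $e\B e=\N e$; see \cite{Po2}. We denote
the norm of $L^2(\B,\Tr)$ by $\|\cdot\|_{\Tr}$. For $v\in\B e$ we have
$v^*v\in\N e$, and therefore
\begin{equation}\label{eq:isom}
\|v\|_{\Tr}=\|v\Omega\|_2,\qquad v\in\B e .
\end{equation}
The Powers--St\o rmer inequality \cite[Proposition 1.2.1]{Con} says that
\[
\|d_1^{1/2}-d_2^{1/2}\|_{\Tr}^2\le\Tr|d_1-d_2|,\qquad d_1,d_2\in L^1(\B,\Tr)_+ .
\]

\subsection{Amenable inclusions}\label{ss:amen}
The inclusion $\N\subseteq\M$ is \emph{amenable} if there is a conditional
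expectation of $\B$ onto $\M$, not necessarily normal \cite{Po1}. Composing it
with $\tau$ gives a state $\omega$ on $\B$ that extends $\tau$ and is
invariant under conjugation by the unitaries of $\M$. This state is all we
shall use. Popa's equivalent definition, that the bimodule $L^2(\M)$ be weakly
contained in $L^2(\B,\Tr)$, yields such a state just as directly, as a
weak$^*$ limit of vector states.

\section{Amenable Inclusions and Haagerup's Approximation Property}

The following is the main theorem of \cite{BF}.

\begin{theorem}\label{thm:main}
Let $\N\subseteq\M$ be an amenable inclusion of finite von Neumann algebras.
If $\N$ has Haagerup's approximation property, then so does $\M$.
\end{theorem}

The proof needs one lemma, which supplies the coefficients in
\eqref{eq:formula}.

\begin{lemma}\label{lem:coeff}
Let $\N\subseteq\M$ be amenable, let $F\subseteq\M$ be a finite set of
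unitaries, and let $\epsilon>0$. There are $m_1,\dots,m_n\in\M$ and
$\lambda_1,\dots,\lambda_n>0$ such that
\begin{enumerate}
\item[(a)] $E(m_i^*m_j)=\delta_{ij}p_i$, where each $p_i\in\N$ is a projection;
\item[(b)] $\sum_i\lambda_i^2m_im_i^*\le1$;
\item[(c)] $\xi=\sum_i\lambda_im_iem_i^*$ satisfies
$\Tr(\xi u\xi u^*)>1-\epsilon$ for all $u\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\epsilon/7$. For a normal state $\Tr(d\,\cdot)$ on $\B$, let
$h\in L^1(\M)_+$ be the density of its restriction to $\M$. The tuple
\[
\big((udu^*-d)_{u\in F},\ h-1\big)\in L^1(\B,\Tr)^F\oplus L^1(\M)
\]
depends affinely on $d$. It tends weakly to $0$ along any net of normal states
converging weak$^*$ to the state $\omega$ of Section~\ref{ss:amen}. By the
Hahn--Banach theorem, we can choose $d$ so that every entry has norm less than
$\delta^2$. By the Powers--St\o rmer inequality, the unit vector
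$\zeta=d^{1/2}$ then satisfies $\|u\zeta u^*-\zeta\|_{\Tr}<\delta$ for
$u\in F$.

Let $a=\max(1,h)^{-1/2}\in\M$ and $\eta=a\zeta a\ge0$. By functional calculus,
$0\le a\le1$, $aha\le1$ and $(1-a)^2h\le|h-1|$. Hence
\[
\|\zeta-\zeta a\|_{\Tr}^2=\|\zeta-a\zeta\|_{\Tr}^2
=\tau\big((1-a)^2h\big)<\delta^2,
\]
so $\|\eta-\zeta\|_{\Tr}<2\delta$. Moreover, for $x\in\M$,
\[
\|x\eta\|_{\Tr}^2\le\|xa\zeta\|_{\Tr}^2=\tau(xahax^*)\le\|x\|_2^2 .
\]

Next we diagonalize $\eta$. Choose a step function $f$ with finitely many
values, $0\le f(t)\le t$, such that $\|f(\eta)-\eta\|_{\Tr}<\delta$. Since $e$
has central support $1$, each spectral projection of $f(\eta)$ is an
orthogonal sum of projections equivalent to subprojections of $e$. Keeping
finitely many of these, we obtain scalars $\lambda_i>0$ and partial isometries
$v_1,\dots,v_n\in\B e$ with orthogonal ranges such that
$\xi=\sum_i\lambda_iv_iv_i^*$ satisfies
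\[
\|\xi-\eta\|_{\Tr}<\delta\qquad\text{and}\qquad \xi^2\le f(\eta)^2\le\eta^2 .
\]
By \eqref{eq:isom}, for all $x\in\M$,
\begin{equation}\label{eq:bound}
\sum_i\lambda_i^2\|xv_i\Omega\|_2^2=\|x\xi\|_{\Tr}^2
\le\|x\eta\|_{\Tr}^2\le\|x\|_2^2 .
\end{equation}
So $x\Omega\mapsto xv_i\Omega$ extends to a bounded operator commuting with
$\M$. This operator is right multiplication by some $m_i\in\M$, and thus
$v_i\Omega=m_i\Omega$. Applying \eqref{eq:isom} to $v_i-m_ie$ gives
$v_i=m_ie$.

Now (a) follows from $E(m_i^*m_j)e=v_i^*v_j$. Inequality \eqref{eq:bound}
reads $\tau\big(x^*x\sum_i\lambda_i^2m_im_i^*\big)\le\tau(x^*x)$, which is
(b). Finally, $\|\xi\|_{\Tr}\le1$ by \eqref{eq:bound}, and
$\|\xi-\zeta\|_{\Tr}<3\delta$. Hence, for $u\in F$,
\[
|\Tr(\xi u\xi u^*)-\Tr(\zeta^2)|
\le\|u\xi u^*-\zeta\|_{\Tr}+\|\xi-\zeta\|_{\Tr}<4\delta+3\delta=\epsilon,
\]
which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
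Fix a finite set $F$ of unitaries of $\M$ and $\epsilon>0$. Take $m_i$,
$\lambda_i$ and $\xi$ from Lemma~\ref{lem:coeff}, and define $\theta_\varphi$
by \eqref{eq:formula} for each normal completely positive map $\varphi$ on
$\N$. It is normal and completely positive, being the composite of
$x\mapsto[m_i^*xm_j]$, the entrywise map $\varphi\circ E$, and
$[y_{ij}]\mapsto\sum_{i,j}\lambda_i\lambda_jm_iy_{ij}m_j^*$.

If $T_\varphi$ is compact, then so is $T_{\theta_\varphi}$: each of the
finitely many summands in \eqref{eq:formula} is $T_\varphi e$ composed on both
sides with bounded multiplication operators. If $\varphi$ is subtracial, then
so is $\theta_\varphi$, because for $x\ge0$ conditions (a) and (b) give
\begin{align*}
\tau(\theta_\varphi(x))
&=\sum_{i,j}\lambda_i\lambda_j\,
  \tau\big(\varphi(E(m_i^*xm_j))\,E(m_j^*m_i)\big)\\
&=\sum_i\lambda_i^2\,\tau\big(\varphi(E(m_i^*xm_i))\,p_i\big)
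\le\sum_i\lambda_i^2\,\tau(m_i^*xm_i)\le\tau(x).
\end{align*}

Consider now $\varphi=\id$. By (a) and (b),
$\theta_{\id}(1)=\sum_i\lambda_i^2m_ip_im_i^*\le1$, so $\theta_{\id}$ is
contractive. For $u\in F$ we have
$\xi u\xi=\sum_{i,j}\lambda_i\lambda_jm_iE(m_i^*um_j)em_j^*$, and so by (c)
\[
\langle\theta_{\id}(u),u\rangle=\Tr(\xi u\xi u^*)>1-\epsilon .
\]
By \eqref{eq:close}, $\|\theta_{\id}(u)-u\|_2^2<2\epsilon$.

Let $(\varphi_\alpha)$ be a net witnessing Haagerup's approximation property
of $\N$ for the trace $\tau|_{\N}$. Since \eqref{eq:formula} is a finite sum,
$\|\theta_{\varphi_\alpha}(u)-\theta_{\id}(u)\|_2\to0$. For large $\alpha$,
then, $\theta_{\varphi_\alpha}$ is a subtracial normal completely positive map
with compact extension such that
$\|\theta_{\varphi_\alpha}(u)-u\|_2^2<2\epsilon$ for all $u\in F$. As $F$ and
$\epsilon$ were arbitrary, the theorem follows.
\end{proof}

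\begin{remark}
If $\varphi(1)\le1$, then also
$\theta_\varphi(1)=\sum_i\lambda_i^2m_i\varphi(p_i)m_i^*\le1$. To recover the
group case, let $\N=L(H)\subseteq\M=L(G)$, let the $m_i$ represent distinct
cosets in $G/H$, and let $\varphi$ be the multiplier given by a positive
definite function $f$ on $H$, extended by zero to $G$. Then $\theta_\varphi$
is the multiplier given by
$g\mapsto\sum_{i,j}\lambda_i\lambda_jf(m_i^{-1}gm_j)$, and (b) says that
$\sum_i\lambda_i^2\le1$.
\end{remark}

\section{Removing the Subtracial Condition}

In this section $\N\subseteq\M$ need not be amenable. Let $\J$ be the
norm-closed two-sided ideal of $\B$ generated by the finite projections, and
note that $e\in\J$. Call a map $\varphi$ on $\M$ \emph{admissible} if it is
normal, completely positive and $\N$-bimodular, and $T_\varphi$ exists and
belongs to $\J$. The following theorem of \cite{BF} answers Popa's second
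question.

\begin{theorem}\label{thm:removal}
Let $(\varphi_\alpha)$ be a net of admissible maps such that
$\|\varphi_\alpha(x)-x\|_2\to0$ for all $x\in\M$. Then there is a net of
unital, $\tau$-preserving admissible maps $\psi_\beta$ such that
$\|\psi_\beta(x)-x\|_2\to0$ for all $x\in\M$.
\end{theorem}

Again one lemma suffices. It requires no closeness of $\tau\circ\theta$ to
$\tau$, which is why convex combinations are not needed.

\begin{lemma}\label{lem:petz}
Let $\theta$ be a unital admissible map with $\tau\circ\theta\ge c\tau$ for
some $c>0$. There is a unital, $\tau$-preserving admissible map $\psi$ such
that
\[
\langle\psi(u),u\rangle\ge|\langle\theta(u),u\rangle|^2
\qquad\text{for every unitary }u\in\M .
\]
\end{lemma}

\begin{proof}
Let $\theta_*$ be the preadjoint of $\theta$ on $L^1(\M)$, so that
$\tau(\theta_*(y)x)=\tau(y\theta(x))$. It is completely positive,
$\N$-bimodular and $\tau$-preserving, and it agrees with $T_\theta^*$ on $\M$.
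The density $k=\theta_*(1)$ of $\tau\circ\theta$ commutes with $\N$ and
satisfies $k\ge c$. Hence $b=k^{-1/2}$ lies in $\N'\cap\M$. For $0\le y\le1$
we have $0\le\theta_*(y)\le k$, so the Petz dual
\[
\theta^\sharp(y)=b\,\theta_*(y)\,b
\]
is a unital completely positive $\N$-bimodular map of $\M$ into $\M$.

Put $\psi=\theta\circ\theta^\sharp$. Then
$\tau(\psi(y))=\tau(k\theta^\sharp(y))=\tau(\theta_*(y))=\tau(y)$; in
particular $\psi$ is normal. Since $JbJ\in J\N'J=\B$, the operator
$T_\psi=T_\theta\,bJbJ\,T_\theta^*$ belongs to $\J$. For a unitary $u$, write
\[
\langle\theta(u),u\rangle=\langle u,\theta_*(u)\rangle
=\big\langle k^{1/4}uk^{1/4},\ k^{-1/4}\theta_*(u)k^{-1/4}\big\rangle .
\]
The first vector on the right has squared norm
$\tau(u^*k^{1/2}uk^{1/2})\le\tau(k)=1$. The second has squared norm
$\langle\theta^\sharp(u),\theta_*(u)\rangle=\langle\psi(u),u\rangle$. The
Cauchy--Schwarz inequality completes the proof.
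\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
For $\beta=(\alpha,t)$ with $t>0$, let $h=\varphi_\alpha(1)+t$, an invertible
element of $\N'\cap\M$, and put
\[
\theta(x)=h^{-1/2}\big(\varphi_\alpha(x)+tE(x)\big)h^{-1/2}.
\]
This map is unital and satisfies $\tau\circ\theta\ge t\|h\|^{-1}\tau$. It is
admissible because
$T_\theta=h^{-1/2}Jh^{-1/2}J\,(T_{\varphi_\alpha}+te)\in\J$. Let $\psi_\beta$
be the map given by Lemma~\ref{lem:petz}.

Fix a unitary $u$, and let $\alpha\to\infty$ and $t\to0$. Then
$\|h^{1/2}-1\|_2\le\|h-1\|_2\to0$. Since $\|\theta(u)\|\le1$,
\begin{align*}
\|\varphi_\alpha(u)+tE(u)-\theta(u)\|_1
&=\|h^{1/2}\theta(u)h^{1/2}-\theta(u)\|_1\\
&\le\big(\|h^{1/2}\|_2+1\big)\|h^{1/2}-1\|_2\longrightarrow0 .
\end{align*}
Therefore $\langle\theta(u),u\rangle\to1$. By \eqref{eq:close} and
Lemma~\ref{lem:petz},
\[
\|\psi_\beta(u)-u\|_2^2\le2-2|\langle\theta(u),u\rangle|^2\longrightarrow0 .
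\]
The conclusion follows by linearity.
\end{proof}

\end{document}
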